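\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openpr}[theorem]{Open Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sorting with two stacks in series:\\ approximate enumeration in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Knuth's problem of counting the permutations that can be sorted by
two unrestricted stacks in series. We show that their number can be computed
with relative error $\eps$ by a randomized algorithm whose running time is
polynomial in the length $n$ and in $1/\eps$. The same algorithm generates such
a permutation almost uniformly at random, and it yields the growth rate of the
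class to within $\eps$ in time polynomial in $1/\eps$. The main tool is a
decomposition of operation sequences into factors that can be recovered, up to
polynomially many choices, from the permutation being sorted. We also encode
reachability in planar networks by two stacks. It follows that counting exactly
the sortable completions of a partial permutation is $\#\mathrm P$-complete,
and that every $321$-avoiding permutation is a pattern of a minimal unsortable
one.
\end{abstract}

\section{Introduction}

The pattern-avoiding machines of Cerbai, Claesson and Ferrari~\cite{CCF}, among
them the $132$-machine solved by Cerbai, Claesson, Ferrari and
Steingr\'{\i}msson~\cite{CCFS}, are tractable restrictions of a device that goes
back to Knuth~\cite{Kn} and Tarjan~\cite{T}. This paper deals with the
unrestricted device, \emph{two stacks in series}. It has three operations, which
may be applied in any order:
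\begin{itemize}
\item $\rho$: the next item of the input \emph{enters} the first stack;
\item $\lambda$: the top item of the first stack is \emph{transferred} to the second;
\item $\mu$: the top item of the second stack \emph{leaves} for the output.
\end{itemize}
A permutation is \emph{sortable} if some sequence of operations outputs its
entries in increasing order. Deleting entries preserves sortability, so the
sortable permutations form a permutation class. Its \emph{basis} is the set of
unsortable permutations that are minimal under pattern containment. Let $s_n$ be
the number of sortable permutations of length~$n$. Direct sums of sortable
permutations are sortable and $s_n\le 27^n$, so the \emph{growth rate}
$\kappa=\lim s_n^{1/n}=\sup s_n^{1/n}$ exists.

Knuth's other enumeration problems of this kind now have solutions. One stack
gives the Catalan numbers, two stacks in parallel were treated by Albert and
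Bousquet-M\'elou~\cite{AB}, and the deque by Elvey Price and
Guttmann~\cite{EG1}. Several restrictions of two stacks in series have also been
enumerated, beginning with West's greedy version~\cite{We,Z}. Much less is known
about the device itself. Murphy~\cite{M} proved that the basis is infinite, and
Pierrot and Rossin~\cite{PR2} that sortability can be decided in polynomial
time. Albert, Atkinson and Linton~\cite{AAL} obtained
$8.156\le\kappa\le13.374$. Elvey Price and Guttmann~\cite{EG2} computed $s_n$
for $n\le19$ by an exponential-time algorithm.

The difficulty is that a permutation may be sorted in exponentially many ways.
Counting or sampling operation sequences is easy, but it weights the
permutations very unevenly. Our main result removes this bias in polynomial
time.

\begin{theorem}\label{main}
There are randomized algorithms which, for $0<\eps,\delta<1$, do the following.
\begin{enumerate}
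\item In time polynomial in $n$, $1/\eps$ and $\log(1/\delta)$, compute a number
  that lies between $(1-\eps)s_n$ and $(1+\eps)s_n$ with probability at least
  $1-\delta$.
\item In time polynomial in $n$ and $1/\eps$, generate a sortable permutation of
  length $n$ whose distribution is within total variation distance $\eps$ of
  the uniform one.
\item In time polynomial in $1/\eps$ and $\log(1/\delta)$, compute a number that
  lies within $\eps$ of $\kappa$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec_anchor} we introduce \emph{anchored} operation sequences.
Every sorting decomposes recursively into anchored factors, and the action of
such a factor is determined by its location, the permutation being sorted and
two further integers.

In Section~\ref{sec_count} we prove parts 1 and 2. The sampling scheme used
there, including the analysis of its variance through overlaps of canonical
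derivation trees, is due to Meel and de~Colnet~\cite{MC}. They devised it to
count the words of a context-free language, improving a quasi-polynomial
algorithm of Gore et al.~\cite{G}; see~\cite{X1,X2} for recent refinements.
Their theorem concerns products of words or monomials, in which the factors can
be read off directly. Our products are taken in the symmetric group, and the
results of Section~\ref{sec_anchor} are what makes the scheme work there.

In Section~\ref{sec_growth} we bound the speed at which $s_n^{1/n}$ converges,
which gives part~3.

In Section~\ref{sec_net} we encode planar networks by permutations. This shows
that exact counting is intractable once some entries are prescribed, and it
produces a large family of basis elements.

\section{Preliminaries and notation}

Fix $n\ge1$ and put $D=(n+1)^2$. A \emph{state} is a triple of integers
$(a,b,c)$ with $n\ge a\ge b\ge c\ge0$, recording how often $\rho$, $\lambda$ and
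$\mu$ have been applied. The \emph{heights} of the two stacks are $h_1=a-b$ and
$h_2=b-c$. A \emph{path} is a sequence of states in which each \emph{step}
increases one coordinate by one. It is \emph{complete} if it goes from $(0,0,0)$
to $(n,n,n)$.

At any moment we number the \emph{places} of the $n$ items by reading the output
from first to last, the second stack from top to bottom, the first stack from
bottom to top, and the input from first to last. Then $\rho$ and $\mu$ change
the place of no item. The operation $\lambda$ sends the item in place $a$ to
place $c+1$, and raises by one the places of the items in $c+1,\dots,a-1$.

The \emph{effect} $e(P)\in S_n$ of a path $P$ maps the initial place of each
item to its final place. We multiply permutations from left to right, so that
$e(PP')=e(P)e(P')$. The sortable permutations are exactly the effects of
complete paths. For instance, the path
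$\rho\rho\lambda\rho\lambda\rho\lambda\mu\lambda\mu\mu\mu$ has effect $2431$.

Given any path $P$ with effect $\alpha$, the \emph{name} of an item is its
initial place $x$, and its \emph{rank} is its final place $\alpha(x)$.

\begin{lemma}\label{order}
When $P$ is in state $(a,b,c)$, the input consists of the items with name
greater than $a$, and the output consists of the items with rank at most $c$.
Names increase from bottom to top in the first stack, and ranks increase from
top to bottom in the second.
\end{lemma}

\begin{proof}
Items in the input have not yet changed place, and items in the output never
change place again. The claim on the first stack holds at the start, and each
entering item has a larger name than all earlier ones. If $x$ lies above $y$ in
the second stack, then either $x$ leaves while $y$ is still there, or $x$ is
still above $y$ at the end. In both cases $x$ has the smaller rank.
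\end{proof}

\section{Anchored decomposition of paths}\label{sec_anchor}

The \emph{type} of a nonempty path is the quadruple $(z,z',f,g)$, where $z$ and
$z'$ are its first and last states, and $f$ and $g$ are the minima of $h_1$ and
$h_2$ along it. The path and its type are \emph{anchored} if each of $z$ and
$z'$ satisfies $h_1=f$ or $h_2=g$. Single steps and complete paths are anchored,
whereas $\rho\rho\lambda$ is not.

Let $Q\le(n+1)^8$ be the number of anchored types. They can be listed in
polynomial time by dynamic programming. A type $q$ determines the length of its
paths, which we call the length of $q$. We write $X(q)$ for the set of effects
of paths of type $q$. All complete paths have the same type $q^*$, and
$s_n=|X(q^*)|$.

\begin{lemma}\label{split}
An anchored path with at least two steps is a concatenation of two or three
nonempty anchored paths.
\end{lemma}

\begin{proof}
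If some interior state has $h_1=f$ or $h_2=g$, cut the path there. Both parts
are anchored. Otherwise all interior states have $h_1\ge f+1$ and $h_2\ge g+1$.
The first and the last interior state are each one step away from a state with
$h_1=f$ or $h_2=g$, so each has $h_1=f+1$ or $h_2=g+1$. Hence removing the first
and the last step leaves a path that is empty or anchored.
\end{proof}

A \emph{rule} for an anchored type $q$ is a sequence $(q_1,\dots,q_k)$ of two or
three anchored types whose paths concatenate to paths of type $q$. This is a
condition on endpoints and minima only. If $q$ has length at least two, then
Lemma~\ref{split} gives
\begin{equation}\label{grammar}
X(q)=\bigcup_{(q_1,\dots,q_k)}X(q_1)\cdots X(q_k),
\end{equation}
where the union is over the rules for $q$. A \emph{factorization} of
$\alpha\in X(q)$ consists of a rule and of elements $\alpha_i\in X(q_i)$ with
$\alpha=\alpha_1\cdots\alpha_k$.

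The union in~\eqref{grammar} is far from disjoint. The next lemma controls its
ambiguity. Let $P=UVW$ be a path, where $V$ has anchored type $q=(z,z',f,g)$ and
$U$, $W$ may be empty. Names and ranks refer to $P$. The bottom $f$ items of the
first stack and the bottom $g$ items of the second stay in their stacks during
$V$, and we call them \emph{frozen}. The \emph{key} of $V$ in $P$ is the pair
$(u,v)$, where
\begin{itemize}
\item $u$ is the largest name of a frozen item of the first stack ($0$ if $f=0$);
\item $v$ is the smallest rank of a frozen item of the second stack ($n+1$ if $g=0$).
\end{itemize}
There are at most $D$ possible keys.

\begin{lemma}\label{key}
Let $\alpha=e(P)$.
\begin{enumerate}
\item The effect $e(V)$ can be computed in polynomial time from $\alpha$, $q$
  and the key.
\item If $V'$ is any path of type $q$, then $UV'W$ is a path of the same type as
  $P$. Its effect is determined by $\alpha$, $q$, the key of $V$ in $P$, and
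  $e(V')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=(a,b,c)$ and $z'=(a',b',c')$. Call an item \emph{active} if some
operation of $V$ is applied to it. Since the minima $f$ and $g$ are attained,
the active items are exactly the non-frozen items $x$ with $x\le a'$ and
$\alpha(x)>c$.

We first find the frozen items. They belong to the set
$Y=\{x: x\le a,\ \alpha(x)>c'\}$ of items that are in the stacks at both ends of
$V$. An active item $x\in Y$ neither enters nor leaves during $V$, so it is
transferred. It therefore starts above the frozen items of the first stack and
ends above those of the second. By Lemma~\ref{order}, $x>u$ and $\alpha(x)<v$.
Thus the set of frozen items is
\[
\{x\in Y:\ x\le u\ \text{ or }\ \alpha(x)\ge v\},
\]
and the set $A$ of active items is known as well.

Next we find the places $\iota(x)$ and $\iota'(x)$ of each $x\in A$ at the start
and at the end of $V$. If $x>a$, then $\iota(x)=x$. Because $V$ is anchored, the
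other active items all start in the same stack, above its frozen items: in the
second if $a-b=f$, and in the first otherwise. Lemma~\ref{order} gives their
order, and hence their places. Likewise $\iota'(x)=\alpha(x)$ if
$\alpha(x)\le c'$, and the other active items all end in one known stack, in a
known order. Finally, $V$ fixes the places up to $c$ and those beyond $a'$, and
it shifts the places $b-g+1,\dots,b+f$ of the frozen items by $b'-b$. This
proves part~1.

Replacing $V$ by $V'$ changes neither the endpoints nor the minima of $P$. It
does not change the final place of an item outside $A$. An item $x\in A$ is
taken by $V'$ to the place $e(V')(\iota(x))$, which equals $\iota'(y)$ for a
unique $y\in A$. Then $W$ takes $x$ to the place $\alpha(y)$. This proves
part~2.
\end{proof}

\begin{prop}\label{parse}
Given an anchored type $q$ and $\alpha\in X(q)$, all factorizations of $\alpha$
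can be listed in time polynomial in $n$.
\end{prop}

\begin{proof}
For each anchored type $r$ and each of the $D$ keys, apply the procedure of
Lemma~\ref{key}(1) to $\alpha$. If it returns a permutation $\beta$, call
$(r,\beta)$ a \emph{candidate}. There are at most $QD$ candidates. Go through
them by increasing length, and \emph{accept} $(r,\beta)$ in two cases: $r$ is
the type of a single step with effect $\beta$; or there are accepted candidates
$(r_i,\beta_i)$ such that $(r_1,\dots,r_k)$ is a rule for $r$ and
$\beta=\beta_1\cdots\beta_k$.

If $(r,\beta)$ is accepted, then $\beta\in X(r)$. Conversely, if a path with
effect $\alpha$ has a subpath of anchored type $r$ and effect $\beta$, then
$(r,\beta)$ is a candidate, and it is accepted by Lemma~\ref{split} and
induction. Every factor in a factorization of $\alpha$ arises from such a
subpath. So it suffices to examine all pairs and triples of accepted candidates.
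\end{proof}

\begin{prop}\label{ineq}
Let $q$ be an anchored type.
\begin{enumerate}
\item If $(q_1,\dots,q_k)$ is a rule for $q$ and $J\subseteq\{1,\dots,k\}$ is
  nonempty, then $\prod_{i\in J}|X(q_i)|\le D^{|J|-1}|X(q)|$.
\item Fix anchored types $r_1,\dots,r_l$ and elements $\beta_i\in X(r_i)$. Let
  $I$ be the set of effects of those paths of type $q$ that contain subpaths
  $V_1,\dots,V_l$, no two sharing a step, with $V_i$ of type $r_i$ and effect
  $\beta_i$. Then
  \[
  |I|\le|X(q)|\prod_{i=1}^l\frac{D}{|X(r_i)|}.
  \]
\end{enumerate}
\end{prop}

\begin{proof}
1. Fix the factors with index outside $J$, and let the others vary. By
Lemma~\ref{key}(1), the product leaves at most $D$ possibilities for each
factor. Any one factor is determined by the product and the remaining factors.

2. Take $\alpha\in I$ and $\gamma_i\in X(r_i)$ for $1\le i\le l$. Choose a path
$P_0$ witnessing $\alpha\in I$. Obtain $P_i$ from $P_{i-1}$ by replacing $V_i$
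with a path of type $r_i$ and effect $\gamma_i$, and record the key of this new
subpath in $P_i$. By Lemma~\ref{key}(1), this key and $e(P_i)$ determine
$\gamma_i$. Since $\beta_i$ is fixed, they also determine $e(P_{i-1})$, by
Lemma~\ref{key}(2). Hence $e(P_l)\in X(q)$ and the $l$ keys determine
$(\alpha,\gamma_1,\dots,\gamma_l)$.
\end{proof}

\section{Approximate enumeration and random generation}\label{sec_count}

In this section all types are anchored. Let $0<\eps\le1/4$ and put
\[
K=\lceil12nDQ^2/\eps^3\rceil .
\]

\subsection{Random sets of effects}

Order factorizations lexicographically, and call the first factorization of
$\alpha\in X(q)$ \emph{canonical}. It can be found in polynomial time by
Proposition~\ref{parse}. Define a tree $T(q,\alpha)$ with root $(q,\alpha)$ as
follows. If $q$ has length one, the root is a leaf. Otherwise its subtrees are
the trees $T(q_i,\alpha_i)$ of the canonical factors.

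The leaves spell a path of type $q$ and effect $\alpha$, and each node
$(r,\beta)$ corresponds to a subpath of type $r$ and effect $\beta$. The tree
has fewer than $6n$ nodes. They are distinct, because their subpaths have
distinct pairs of endpoints. If two trees share a node, they share the whole
subtree below it.

Suppose that $q$ and all shorter types $r$ have been given \emph{rates}
$p_r\in(0,1]$, with $p_r=1$ for single steps, such that
\begin{itemize}
\item[(R1)] $p_r\le p_{r_1}\cdots p_{r_k}$ for every rule $(r_1,\dots,r_k)$ for $r$;
\item[(R2)] either $p_r=1$ or $p_r|X(r)|\ge K$.
\end{itemize}
For each such $r$ of length at least two and each $\beta\in X(r)$, take an
independent coin with success probability $p_r/(p_{r_1}\cdots p_{r_k})$, where
$(r_1,\dots,r_k)$ is the rule of the canonical factorization of $\beta$. Let
$R(r)$ be the set of $\beta\in X(r)$ for which all coins in $T(r,\beta)$
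succeed.

These sets can be generated by increasing length without tossing all the coins.
To obtain $R(r)$, go through the rules for $r$ and the tuples in
$R(r_1)\times\dots\times R(r_k)$. Whenever the tuple is the canonical
factorization of its product $\beta$, toss the coin of $(r,\beta)$ and keep
$\beta$ on success. The time needed is polynomial in $n$, in the bit lengths of
the rates and in the sizes of the earlier sets.

\begin{lemma}\label{variance}
Each $\alpha\in X(q)$ belongs to $R(q)$ with probability $p_q$. Moreover, with
$\nu=p_q|X(q)|$,
\[
\Pr\bigl[\,\bigl||R(q)|-\nu\bigr|>\eps\nu\,\bigr]\le\eps/Q^2 .
\]
\end{lemma}

\begin{proof}
The product of the success probabilities in any tree $T(r,\beta)$ telescopes to
$p_r$. This gives the first claim, and $\E|R(q)|=\nu$.

Let $\alpha,\alpha'\in X(q)$, possibly equal. The nodes common to $T(q,\alpha)$
and $T(q,\alpha')$ form a disjoint union of maximal common subtrees. Let
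$\sigma(\alpha,\alpha')$ be the set of those roots $(r,\beta)$ of these subtrees
for which $p_r<1$. Counting each shared coin once, we get
\[
\Pr[\alpha,\alpha'\in R(q)]=p_q^2\prod_{(r,\beta)\in\sigma(\alpha,\alpha')}\frac1{p_r}.
\]
Fix $\alpha$ and a set $\sigma$ of nodes of $T(q,\alpha)$. If
$\sigma(\alpha,\alpha')=\sigma$, then the nodes of $\sigma$ correspond to
subpaths, no two sharing a step, of the path spelled by $T(q,\alpha')$. By
Proposition~\ref{ineq}(2), there are at most
$|X(q)|\prod_{(r,\beta)\in\sigma}D/|X(r)|$ such $\alpha'$. Using (R2),
\[
\sum_{\alpha'}\Pr[\alpha,\alpha'\in R(q)]
\le p_q^2|X(q)|\sum_\sigma\Bigl(\frac DK\Bigr)^{|\sigma|}
\le p_q^2|X(q)|\Bigl(1+\frac DK\Bigr)^{6n}.
\]
Summing over $\alpha$ gives $\E|R(q)|^2\le\nu^2e^{6nD/K}$. Since $6nD/K\le1$,
the variance of $|R(q)|$ is at most $12nD\nu^2/K$. Chebyshev's inequality
completes the proof.
\end{proof}

\subsection{The algorithm}

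Give rate $1$ to the single steps. Treat the other types $q$ by increasing
length, with one \emph{round} for each.
\begin{enumerate}
\item Let $\bar p_q$ be the minimum of $p_{q_1}\cdots p_{q_k}$ over the rules
  for $q$.
\item Using fresh coins, generate $R(r)$ for all shorter types $r$, and then
  $R(q)$ with the provisional rate $\bar p_q$. Put $N_q=|R(q)|/\bar p_q$. Abort
  as soon as a set $R(r)$ with $r\ne q$ has more than $16K$ elements, or if
  $N_q\notin[\frac12,2\cdot n!]$.
\item Let $p_q$ be the smaller of $\bar p_q$ and the least integer power of $2$
  that is at least $2K/N_q$.
\end{enumerate}
The last round is that of $q^*$. The algorithm returns the number $N_{q^*}$ and
a uniformly chosen element of $R(q^*)$. If it aborts, it returns $1$ and the
identity.

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2]
All rates are powers of $2$, and by induction a type of length $\ell$ has rate
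at least $(n!)^{1-\ell}$. So the rates have polynomially many bits. Together
with the bound $16K$, this makes the running time polynomial in $n$ and
$1/\eps$. Condition (R1) holds by construction.

Call a round \emph{good} if each of its sets has size between $1-\eps$ and
$1+\eps$ times its expectation. We claim that, as long as all rounds have been
good, the final rates satisfy (R2) and $p_r|X(r)|\le8K$, and that the next
provisional rate satisfies (R2).

Assume the claim on final rates up to the round of $q$. If $\bar p_q<1$, take a
rule attaining the minimum and let $J=\{i:p_{q_i}<1\}$, which is nonempty. By
(R2), Proposition~\ref{ineq}(1) and $K\ge D$,
\[
\bar p_q\ge\frac{K^{|J|}}{\prod_{i\in J}|X(q_i)|}
\ge\frac{K^{|J|}}{D^{|J|-1}|X(q)|}\ge\frac K{|X(q)|}.
\]
So $\bar p_q$ satisfies (R2). If the round is good, then $N_q$ is within a
factor $2$ of $|X(q)|$ and the algorithm does not abort. The power of $2$ in
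step~3 then lies between $K/|X(q)|$ and $8K/|X(q)|$. This proves the claim.

Conditionally on any good outcome of the earlier rounds, Lemma~\ref{variance}
applies to each set of the current round, which is therefore bad with
probability at most $\eps/Q$. Hence the event $G$ that all rounds are good has
probability at least $1-\eps\ge3/4$. On $G$ we have
$|N_{q^*}-s_n|\le\eps s_n$. Taking the median of $O(\log(1/\delta))$ independent
executions proves part~1.

For part~2, write $R=R(q^*)$ and $\bar p=\bar p_{q^*}$. A sortable permutation
$\pi$ is returned with probability at least
\[
\omega(\pi)=\E\left[\frac{\mathbf 1_G\,\mathbf 1_{\pi\in R}}{(1+\eps)\,\bar p\,s_n}\right].
\]
Given the earlier rounds, $\pi\in R$ has probability $\bar p$, so
$\omega(\pi)\le1/s_n$. On $G$ we have $|R|\ge(1-\eps)\bar p s_n$, so
$\sum_\pi\omega(\pi)\ge(1-\eps)^2/(1+\eps)\ge1-3\eps$. Both the output
distribution and the uniform distribution dominate $\omega$, so their distance
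is at most $3\eps$. It remains to rescale $\eps$.
\end{proof}

\section{The growth rate}\label{sec_growth}

A \emph{cut} of a permutation is a partition of its entries into two nonempty
sets, the \emph{outer} and the \emph{inner} entries, such that every outer entry
precedes and exceeds every inner one. A permutation with $l$ cuts is the skew
sum of $l+1$ \emph{components}, which have no cuts. We use the following result
of Pierrot and Rossin, though any polynomial bound would do.

\begin{theorem}[\cite{PR1}, see also \cite{PR2}]\label{pushall}
Let $\tau$ be a permutation of length $j$ with no cut. Over all sortings of
$\tau$, at most $9j+2$ distinct configurations occur in which all $j$ entries
are in the stacks.
\end{theorem}

\begin{prop}\label{rate}
There is an effective absolute constant $C$ such that, for all $n\ge2$,
\[
\kappa^n\exp(-Cn^{2/3}\log n)\le s_n\le\kappa^n .
\]
\end{prop}

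\begin{proof}
Only the lower bound needs proof. We cut long paths into short words and
reassemble these, inserting separators that allow the words to be recovered. Let
$k\ge2$ and $m=k^2$. All implied constants are absolute and effective.

\emph{Cutting.} The \emph{content} of a word of length $m$ in $\rho,\lambda,\mu$
is the triple $d$ of its letter counts. Call two such words \emph{equivalent} if
they have the same content and the same effect when started from a state where
both can be performed. Neither the state nor the number of items matters here,
since we may add or remove items that neither word touches. Let $y(d)\le3^m$ be
the number of classes with content $d$. Let $\Lambda$ be the maximum of
$\sum_d\theta_d\log y(d)$ over all $\theta_d\ge0$ with
$\sum_d\theta_d\,d=\frac m3(1,1,1)$. This constraint implies $\sum_d\theta_d=1$.

A complete path on $jm$ items consists of $3j$ words of length $m$, whose
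classes determine its effect. Hence $s_{jm}\le(m+1)^{6j}e^{3j\Lambda}$. Letting
$j\to\infty$ gives
\[
\Lambda\ge\tfrac m3\log\kappa-2\log(m+1).
\]
The linear program defining $\Lambda$ has three equality constraints, so some
optimal $\theta$ has at most three nonzero entries. Choose contents
$d_1,\dots,d_k$ from its support, each time taking one whose number of
occurrences is furthest behind its share. Then each $d$ occurs $i\theta_d+O(1)$
times among $d_1,\dots,d_i$, for every $i$. Therefore
\begin{equation}\label{entropy}
d_1+\dots+d_i=\tfrac{im}3(1,1,1)+O(m),\qquad
\sum_{i=1}^k\log y(d_i)\ge\tfrac{k^3}3\log\kappa-O(k^2).
\end{equation}

\emph{Reassembling.} Fix one representative of each class. For representatives
$w_i$ of content $d_i$ and integers $j_0,\dots,j_k\in\{1,\dots,k\}$, form the
word
\[
\rho^H(\rho\lambda)^H\ \ \rho^{j_0}\mu^{j_0}\ w_1\ \rho^{j_1}\mu^{j_1}\ \cdots\
w_k\ \rho^{j_k}\mu^{j_k}\ \ \lambda\cdots\lambda\,\mu\cdots\mu .
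\]
Its \emph{final part} $\lambda\cdots\lambda\,\mu\cdots\mu$ empties the first
stack and then the second. By~\eqref{entropy} we can take $H=O(m)$ so that both
stacks are nonempty from the end of $\rho^H(\rho\lambda)^H$ until the final
part. All heights are $O(m)$. The word is a complete path, and it sorts a
permutation $\pi$ of length at most $n_k=\lfloor k^3/3+C'k^2\rfloor$, for a
constant $C'$. Let $t_i$ be the moment between $\rho^{j_i}$ and $\mu^{j_i}$, and
let $\tau_i$ be the pattern of $\pi$ formed by the entries that are then in the
stacks.

\emph{Few cuts.} We claim that, if $j_i$ varies and everything else is fixed,
then the numbers of cuts of the $k$ resulting patterns $\tau_i$ add up to
$O(m)$. Define the \emph{drop} from a moment $t$ to an earlier or later moment
$t'$ as
\[
\bigl(h_1(t)-\min h_1,\ h_2(t)-\min h_2\bigr),
\]
where the minima are taken between $t$ and $t'$.

Consider a cut of $\tau_i$ with $\xi$ inner entries in the first stack and
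$\eta$ in the second. Let $t'$ be the moment just before the first inner entry
enters, and $t''$ the moment just after the last one leaves. No outer entry
enters or leaves between $t'$ and $t''$. None is transferred either: an inner
entry in the first stack would lie above it, and an inner entry in the second
stack would be covered by it. So the outer entries rest at the bottoms of the
stacks throughout. Each stack holds only outer entries at some moment of
$[t',t_i]$, and again at some moment of $[t_i,t'']$. Thus the drops from $t_i$
to $t'$ and to $t''$ both equal $(\xi,\eta)\ne(0,0)$. Moreover, $t''$ is not
later than the start of the final part. Indeed, the first entry of $\pi$ is
outer, and it is transferred in the final part before anything leaves there.

Let $\Psi$ be the set of drops from the moment before $\rho^{j_i}$ to that or
any earlier moment. Let $\Phi$ be the set of drops from the moment after
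$\mu^{j_i}$ to that or any later moment, up to the start of the final part.
These are chains in $\mathbb N^2$ that do not depend on $j_i$, and
$|\Psi|=O(m)$. A backward drop from $t_i$ either has second coordinate $0$ or
lies in $(j_i,0)+\Psi$, and if it is nonzero then its first coordinate is
positive. A forward drop either has first coordinate $0$ or lies in
$(0,j_i)+\Phi$, and if it is nonzero then its second coordinate is positive.
Consequently
\[
(\xi,\eta)=(j_i,0)+\psi=(0,j_i)+\varphi\qquad\text{for some }\psi\in\Psi,\ \varphi\in\Phi .
\]
Here $\varphi$ and $\psi$ have the same coordinate sum, and a chain has at most
one point with a given sum. So $\psi$ determines $\varphi$, then $j_i$, and then
the cut. This proves the claim.

\emph{Recovering the words.} If the $j_i$ are chosen independently and
uniformly, each $\tau_i$ has $O(m/k)=O(k)$ cuts on average. So for every
$(w_1,\dots,w_k)$ we can choose the $j_i$ so that $\tau_0,\dots,\tau_k$ have
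$O(k^2)$ components in total.

The numbers $j_i$ and the permutation $\pi$ determine the entries of each
$\tau_i$, by Lemma~\ref{order}. A sorting of $\pi$ restricts to a sorting of any
component of $\tau_i$. By Theorem~\ref{pushall}, there are thus $O(m)$
possibilities for the distribution of that component between the stacks at time
$t_i$. By Lemma~\ref{order}, these distributions determine the places of all
items at all the moments $t_i$. They therefore determine the effect of each
$w_i$, and so $w_i$ itself. Since $s_n$ is nondecreasing,
\[
\prod_{i=1}^ky(d_i)\le k^{k+1}\,s_{n_k}\,\exp\bigl(O(k^2\log k)\bigr).
\]
With~\eqref{entropy} this gives $\log s_{n_k}\ge\frac{k^3}3\log\kappa-O(k^2\log k)$.
For large $n$, take the largest $k$ with $n_k\le n$. Then $n=k^3/3+O(k^2)$, and
the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
If $N$ is within a factor $2$ of $s_n$, then Proposition~\ref{rate} gives
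$|N^{1/n}-\kappa|=O(n^{-1/3}\log n)$. Apply part~1 with $n$ a sufficiently large
constant multiple of $\eps^{-4}$.
\end{proof}

\section{Planar networks, exact counting and the basis}\label{sec_net}

\subsection{The permutation of a network}

A \emph{network} is a sequence of \emph{arcs} $(a_0,b_0),\dots,(a_M,b_M)$,
weakly increasing in both coordinates, with $a_i<b_i$, $a_0=0$ and $b_M=N$. We
view it as a digraph on $\{0,\dots,N\}$. Some arcs with $0<i<M$ are declared
\emph{closed}, and the others are \emph{open}. The network is \emph{regular} if
\begin{itemize}
\item $M\ge2$, the first arc is $(0,1)$ and the last is $(N-1,N)$;
\item consecutive arcs are distinct and differ by at most one in each coordinate;
\item $a_{i+1}<b_{i-1}$ for $0<i<M$.
\end{itemize}

The \emph{permutation of the network} has entries $x_1,\dots,x_N$ and, for
$1\le i\le M$, a \emph{block} of three entries $u_i,v_i,w_i$. We think of block
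$i$ as lying between arcs $i-1$ and $i$. Write $x(a,b]$ for
$x_{a+1}\cdots x_b$. From left to right the entries are
\[
x(0,b_0]\ \prod_{i=1}^M\bigl(u_i\ v_i\ x(b_{i-1},b_i]\ w_i\bigr),
\]
except that the adjacent entries $w_i$ and $u_{i+1}$ are interchanged when arc
$i$ is closed. From smallest to largest they are
\[
\prod_{i=1}^M\bigl(v_i\ x(a_{i-1},a_i]\ w_i\ u_i\bigr)\ x(a_M,N].
\]
A \emph{route} is a directed path of open arcs from $0$ to $N$.

\begin{lemma}\label{network}
If a network has a route, then its permutation is sortable. For regular networks
the converse holds too.
\end{lemma}

\begin{proof}
To \emph{pass} an entry is to apply $\rho\lambda\mu$ to it. Given a route, enter
$x(0,b_0]$. Then treat the blocks in order, as follows: enter $u_i$, pass $v_i$,
output $x(a_{i-1},a_i]$, transfer $u_i$, enter $x(b_{i-1},b_i]$, pass $w_i$,
output $u_i$. If arc $i$ is closed, enter $u_{i+1}$ just before passing $w_i$.
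On reaching an arc $(a,b)$ of the route, transfer the whole first stack.
Finally, output $x(a_M,N]$.

When an arc $(a,b)$ of the route is reached, the second stack is empty and the
first holds $x(a,b]$. The transfer therefore makes available, in increasing
order, exactly those $x_j$ that must leave before the next arc of the route, or
before the end. So the permutation is sorted.

Conversely, take a sorting, and write $y\prec z$ if $y$ is transferred before
$z$. The two stacks impose the following conditions:
\begin{itemize}
\item[(i)] if $x,y,z$ appear in this order, then $z\prec x\prec y$ is impossible;
\item[(ii)] if $x<y<z$, then $y\prec z\prec x$ is impossible.
\end{itemize}
They show that if $x_l\prec x_j$ with $j<l$, then $x_j,\dots,x_l$ are
transferred in reverse order. Hence $x(0,N]$ splits into \emph{batches}
$x(g,h]$, which are transferred one after another, each in reverse order. It
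suffices to show that every batch gives an open arc $(g,h)$.

Let $B$ be a block, or the union of the two blocks adjacent to a closed arc. Let
$(a,b)$ and $(a',b')$ be the arcs before and after $B$. By regularity $a'<b$. We
claim that, if a batch $x(g,h]$ contains an entry $y$ of $x(a',b]$, then
\begin{equation}\label{compare}
(g,h)\le(a,b)\quad\text{or}\quad(g,h)\ge(a',b')\qquad\text{coordinatewise.}
\end{equation}
The entry $y$ precedes and exceeds all of $B$. By (i) and (ii), two entries of
$B$ that form an inversion are transferred on the same side of $y$. The
inversion graph of $B$ is connected, so $y\prec B$ or $B\prec y$.
\begin{itemize}
\item Suppose $y\prec B$, and let $v$ be the first $v_i$ in $B$. If $b<N$, then
  $y,v,x_{b+1}$ appear in this order, so $y\prec x_{b+1}$ by (i). If
  $x_{a+1}\ne y$, then $v<x_{a+1}<y$, so $y\prec x_{a+1}$ by (ii). Thus $h\le b$
  and $g\le a$.
\item Suppose $B\prec y$, and let $w$ be the last $w_i$ in $B$. If
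  $x_{b'}\ne y$, then $y,x_{b'},w$ appear in this order, so $x_{b'}\prec y$ by
  (i). If $a'>0$, then $x_{a'}<w<y$, so $x_{a'}\prec y$ by (ii). Thus $h\ge b'$
  and $g\ge a'$.
\end{itemize}
If $B$ is a single block, then~\eqref{compare} also holds for the batches
disjoint from $x(a',b]$. Indeed, these have $h\le a'$ or $g\ge b$, while
$a'\le a+1$ and $b'\le b+1$.

Given a batch, take the largest $i$ with $(g,h)\ge(a_i,b_i)$. Then
$(g,h)=(a_i,b_i)$: this is clear if $i=M$, and otherwise it follows
from~\eqref{compare} for block $i+1$. If arc $i$ were closed, we could
apply~\eqref{compare} to the union of blocks $i$ and $i+1$, since the batch
contains $x(a_{i+1},b_{i-1}]$. This would contradict the distinctness of
consecutive arcs.
\end{proof}

We obtain regular networks by the level-by-level numbering familiar from queue
layouts~\cite{HR}. Take a simple digraph with one source and one sink, drawn
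without crossings on at least three horizontal levels, with every arc going from
one level to the next. Suppose that each intermediate level has at least three
vertices. Number the vertices from $0$, level by level and from left to right,
and list the arcs lexicographically.

The result is a regular network. Both coordinates increase weakly by planarity,
and they do so by at most one because there is no other source or sink. The
inequality $a_{i+1}<b_{i-1}$ is clear if arcs $i-1$ and $i+1$ leave the same
level. Otherwise $a_{i+1}$ and $b_{i-1}$ lie in the same intermediate level.
Then either $a_{i+1}$ is its first vertex and $b_{i-1}$ is one of its last two,
or $a_{i+1}$ is one of its first two and $b_{i-1}$ is its last.

\subsection{Completions}

A \emph{partial permutation} is a permutation with some of its entries erased. A
\emph{completion} puts the missing values into the empty positions, in any
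order.

\begin{theorem}\label{hard}
Counting the sortable completions of a partial permutation is
$\#\mathrm P$-complete under Turing reductions.
\end{theorem}

\begin{proof}
The problem is in $\#\mathrm P$ by~\cite{PR2}. Provan~\cite{P} showed that the
following problem is $\#\mathrm P$-hard. We are given an acyclic plane digraph
$\Gamma$ with vertices $s,t$ on the outer face, whose edges are retained
independently with given rational probabilities. We must find the probability
that a directed path from $s$ to $t$ is retained.

We may assume that all the probabilities are $1/2$. Indeed, the answer has a
known denominator, so it suffices to approximate each probability by a dyadic
number in $(0,1)$ with polynomially many digits. Such a number is realized by a
small series-parallel digraph, since adding an edge in series or in parallel
turns $p$ into $p/2$ or $(1+p)/2$. We may also assume that every vertex lies on
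a path from $s$ to $t$.

Add two edges from $s$ to $t$ in the outer face, and subdivide every edge by a
midpoint. Give the vertices the levels $0,10,20,\dots$ in a topological order. A
plane acyclic digraph whose only source and only sink are on the outer face has
a crossing-free upward drawing with any such levels, and one can be found in
polynomial time~\cite{DT}. Subdivide the edges at every integer level. By the
preceding discussion we obtain a regular network. For each edge, call the arc
leaving its midpoint \emph{special}. Close the special arcs of the two added
edges. For every other special arc $i$, erase $w_i$ and $u_{i+1}$ from the
permutation of the network.

Suppose that a completion does not return each erased pair to its own two
positions. Then some value $z$ erased at an arc $i$ is placed at a later special
arc. As special arcs are at least ten levels apart, the entries
\[
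v_{i+2}\ \ u_{i+3}\ \ v_{i+3}\ \ v_{i+4}\ \ u_{i+5}\ \ v_{i+5}\ \ z
\]
form the pattern $2435761$, which is not sortable (see~\cite{PR2}). The other
completions correspond to the ways of opening or closing the special arcs of the
edges of $\Gamma$. By Lemma~\ref{network}, the sortable completions are
equinumerous with the edge sets of $\Gamma$ that contain a path from $s$ to $t$.
\end{proof}

\subsection{Basis elements}

\begin{theorem}\label{basis}
Every $321$-avoiding permutation is a pattern of some minimal unsortable
permutation.
\end{theorem}

\begin{proof}
Let $L\ge4$ be even and let $T\ge7$. Consider the regular network formed by $L$
parallel paths from $0$ to $N=LT+1$, with $T$ intermediate levels. Its arcs
between intermediate levels are the pairs $(j,j+L)$, so they preserve parity.
Close the arcs leaving the odd vertices of the first intermediate level, and
those entering the even vertices of the last. There is no route, so the
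permutation $\pi$ of the network contains an occurrence $\beta$ of a basis
element.

Let $3L\le j\le L(T-3)$, and let $B_j$ be the block between the arcs
$(j-1,j-1+L)$ and $(j,j+L)$. Among the ends of these two arcs, the even vertices
can be reached from $0$ by open arcs, and the odd ones can reach $N$.
\begin{itemize}
\item Deleting $x_j$ from $\pi$ gives the permutation of the network in which
  the vertices $j-1$ and $j$ are identified. That network has a route.
\item One of the pairs $(j-1,j+L)$ and $(j,j-1+L)$ leads from an even to an odd
  vertex. Inserting it as an open arc gives a network with a route, whose
  permutation contains $\pi$ with $B_j$ deleted.
\end{itemize}
By Lemma~\ref{network}, both deletions leave a sortable permutation. So $\beta$
contains $x_j$ and some entry $y_j$ of $B_j$.

The pattern formed by all these entries can be drawn by putting $x_j$ at $(j,j)$
and $y_j$ at one of the points $(j+L\pm\frac13,\,j\pm\frac13)$. Divide all
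coordinates by $L$. For large $L$ and $T$, the points then approximate
arbitrarily long stretches of the lines $Y=X$ and $Y=X-1$ arbitrarily well.
Every $321$-avoiding permutation can be drawn on two parallel lines of positive
slope~\cite{Wa}, and a small perturbation of a drawing preserves its pattern.
\end{proof}

\section{Final remarks and future work}

Theorem~\ref{main} solves the enumeration problem for two stacks in series in
the sense of randomized approximation. It does not give $s_n$ exactly. The
polynomials bounding the running times have large degree, and we have not used
the algorithms to obtain numerical values. Sections~\ref{sec_anchor}
and~\ref{sec_count} only take subpaths and exchange subpaths of equal type, so
they remain valid when a given set of steps is forbidden. In particular, parts 1
and 2 of the theorem hold for stacks whose capacities are part of the input.

Theorem~\ref{hard} rules out, unless $\mathrm{FP}=\#\mathrm P$, every exact
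polynomial-time method that allows entries to be prescribed. It does not settle
the complexity of the sequence $s_n$ itself.

\begin{openpr}
Can $s_n$ be computed exactly in time polynomial in $n$? Failing that, is there
a deterministic version of Theorem~\ref{main}(1)?
\end{openpr}

\end{document}
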